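# Exact Order of Dimension and Entropy of the Strange Attractor in the Bénard Problem for a Generalized Couette Cell

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For the untruncated limit equations of convection in a generalized Couette cell, we prove that the largest possible dimension of the attractor has order $R^{2/3}$ and its largest possible topological entropy has order $R^{4/3}$, where $R$ is the Rayleigh number. Both orders are attained at every Prandtl number, with the cylinders at rest, by a flow containing of order $R^{2/3}$ independent Lorenz horseshoes.

A generalized Couette cell is a vessel of viscous fluid pierced by many thin cylinders. As their number tends to infinity, they leave two terms in the Boussinesq equations: Brinkman friction and relaxation of the temperature, both with coefficient $2\pi/C_0$. Gotsulenko, Gaponova and Kogut [GGK09] kept three Galerkin modes of this limit, obtained a Lorenz-type system depending on $C_0$, and displayed its attractor. A truncation does not show that the fluid equations are chaotic, or how many degrees of freedom they need. The purpose of this work is to answer both questions, with sharp exponents.

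We start from the limit system of [GGK09], in units of the height $\ell$ and the thermal time $\ell^2/k$, on $\Omega=(0,\Gamma)\times(0,1)$:

$$\begin{cases}u_t+u\cdot\nabla u+\mu(u-V^*)+\nabla p=\sigma\Delta u+\sigma RTe_2,\qquad \operatorname{div}u=0,\\ T_t+u\cdot\nabla T+\mu(T-T^*)=\Delta T.\end{cases}\tag*{[1]}$$

Here $\sigma$ is the Prandtl number and $\mu=2\pi\ell^2/(kC_0)$. The smooth stationary fields $V^*,T^*$ describe the velocities and temperatures of the cylinders. The boundary conditions are those of the Galerkin basis in [GGK09]:

$$u\cdot n=\operatorname{curl}u=0\ \text{on }\partial\Omega,\qquad T|_{x_2=0}=1,\quad T|_{x_2=1}=0,\quad \partial_1T|_{x_1=0,\Gamma}=0.\tag*{[2]}$$

Call the data *admissible* if $\mu\ge0$, $0\le T^*\le1$ and $\|\mu V^*\|_{L^2}\le\sigma R$. Thus the cylinders are neither hotter nor colder than the plates, and their drive is no stronger than buoyancy. Let $\mathcal A$ be the global attractor, $\dim\mathcal A$ its upper box dimension in $L^2$, and $h(\mathcal A)$ its topological entropy per unit time.

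**Theorem.** *Fix $\sigma,\Gamma>0$. There are $c,C>0$ such that the following holds for all large $R$.*

*(a) For all admissible data,*
$$\dim\mathcal A\le CR^{2/3},\qquad h(\mathcal A)\le CR^{4/3}.$$

*(b) Let $R^{1/2}\log R\le\mu\le cR^{2/3}$ and $V^*=0$. There is an admissible $T^*$, with $|T^*-(1-x_2)|\le C\mu^{3/2}/R$, for which*
$$\dim\mathcal A\ge c\mu,\qquad h(\mathcal A)\ge c\mu^2.$$

*Consequently, over all admissible data, or over those with $V^*=0$,*
$$\sup\dim\mathcal A\asymp R^{2/3},\qquad \sup h(\mathcal A)\asymp R^{4/3}.$$

For $T^*=1-x_2$, $V^*=0$ and $\mu^2>\sigma R$, the energy inequality shows that $\mathcal A$ is a point. By (b), a change of $T^*$ of size $O(R^{-1/4}\log^{3/2}R)$ can already make the entropy exceed $R$. The theorem concerns the limit system [1], and we do not claim that the horseshoes themselves attract.

The classical dimension bound for the Bénard problem is linear in $R$ [FMT87]. For the planar Navier–Stokes equations, the exponent $2/3$ of the Grashof number goes back to [CFT88], with lower bounds in [L93, KISZ25]. Those lower bounds count unstable directions of an equilibrium and give no entropy. Upper bounds on entropy begin with [R82, L84]. Vakulenko [V19] realized hyperbolic dynamics in the Boussinesq equations by adjusting the viscosity, a heat source, the boundary conditions and a nonuniform gravity. Cadiot [C26] validated a Navier–Stokes horseshoe at one viscosity. These results do not determine how entropy grows with the forcing, and we know of no earlier matching bounds for convection.

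We borrow the background profile from [DC96], lattices of weakly interacting units from [TZ10, KISZ25], and the use of slow manifolds of large quadratic systems from [V19]. The only computer-assisted input is Tucker's theorem [T02].

We first prove (a). Write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot\rangle$ for long-time averages on $\mathcal A$. The maximum principle gives $0\le T\le1$ on $\mathcal A$. The vorticity $\omega$ vanishes on $\partial\Omega$ and satisfies
$$\omega_t+u\cdot\nabla\omega+\mu\omega-\sigma\Delta\omega=\operatorname{curl}(\sigma RTe_2+\mu V^*).$$
Multiplication by $\omega$ gives
$$\langle\|\nabla\omega\|^2\rangle+\langle\|\nabla u\|^2\rangle\le CR^2.\tag*{[3]}$$
Put $\delta=R^{-2/3}$, $\tau=(1-x_2/\delta)_+$ and $\Theta=T-\tau$. Poincaré's inequality in the bottom layer gives $|\int u_2\tau'\Theta|\le\delta\|\nabla u\|\|\nabla\Theta\|$. Multiplying the heat equation by $\Theta$, we obtain
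$$\langle\|\nabla T\|^2\rangle\le C(\mu+\delta^{-1}+\delta^2R^2)\le C\Lambda,\qquad \Lambda=\mu+R^{2/3}.\tag*{[4]}$$

Linearize in the variables $\zeta=\operatorname{curl}v$ and $\vartheta=a\theta$, where $(v,\theta)$ is the variation of $(u,T)$ and $a^2=\sigma R^2/(2\Lambda)$:
$$\begin{aligned}\zeta_t&=\sigma\Delta\zeta-\mu\zeta-u\cdot\nabla\zeta-v\cdot\nabla\omega+\sigma Ra^{-1}\partial_1\vartheta,\\ \vartheta_t&=\Delta\vartheta-\mu\vartheta-u\cdot\nabla\vartheta-a\,v\cdot\nabla T.\end{aligned}$$
Take an orthonormal family $(\zeta_j,\vartheta_j)_{j\le N}$ in $L^2\times L^2$, and put $D=\sum\|\nabla\zeta_j\|^2$.

Let $\phi_k$ be the normalized Dirichlet sine modes, with eigenvalues $\lambda_k$. Their velocities are bounded pointwise by $C\lambda_k^{-1/2}$. The numbers $n_k=\sum_j(\zeta_j,\phi_k)^2$ satisfy $n_k\le1$ and $\sum\lambda_kn_k=D$. For $g_j=\zeta_j$ or $g_j=\vartheta_j$, and any $f\in L^2$, Bessel's inequality gives
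$$\Big|\sum_j\int(f\cdot v_j)g_j\Big|\le C\|f\|\sum_k\lambda_k^{-1/2}n_k^{1/2}\le C\|f\|D^{1/4}.\tag*{[5]}$$
For the last step, split the sum at $\lambda_k=D^{1/2}$. Use $n_k\le1$ below this value and Cauchy–Schwarz above it.

The buoyancy term contributes at most $\sigma D/2+\Lambda N$ to the trace of the linearized operator. Hence this trace is at most
$$-\tfrac\sigma2D-\sum\|\nabla\vartheta_j\|^2+R^{2/3}N+C\big(\|\nabla\omega\|+a\|\nabla T\|\big)D^{1/4}.$$
By Young's inequality, Weyl's law, [3] and [4], the maximal averaged trace satisfies
$$q_N\le-cN^2+CR^{4/3}.$$
A concave majorant of $q_N$ vanishing at $N_*$ gives $\dim\mathcal A\le N_*$ [CI04]. The variational principle and Ruelle's inequality in Hilbert space [Th87] give $h(\mathcal A)\le\max(0,\sup_Nq_N)$. This proves (a).

We turn to (b). We shall show that a small steady pattern of heating acts as a point scatterer, and that a finite group of scatterers can follow a Lorenz horseshoe. We then place $c\mu$ groups in the cell.

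Rescale length by $\mu^{-1/2}$, time by $\mu^{-1}$, velocity by $\mu^{1/2}$ and temperature by $\mu^{3/2}/R$. The cell becomes $\sqrt\mu\,\Omega$, and the conduction profile $T_c$ has slope $-\beta$, where $\beta=R/\mu^2$. Let $(U,\bar T)$ be smooth and compactly supported, with
$$\operatorname{div}U=0,\qquad U\cdot\nabla U+U-\sigma\Delta U+\nabla p=\sigma\bar Te_2.\tag*{[6]}$$
Then $(U,T_c+\bar T)$ is a steady solution for $V^*=0$ and
$$T^*=T_c+\bar T-\Delta\bar T+U\cdot\nabla\bar T-\beta U_2.\tag*{[7]}$$
Its perturbation $Z=(v,\theta)$ satisfies
$$\begin{cases}(\partial_t+1-\Delta)\theta=-\operatorname{div}F+\beta v_2,\\(\partial_t+1-\sigma\Delta)v+\nabla p=\sigma\theta e_2-\operatorname{div}\Sigma,\qquad\operatorname{div}v=0,\end{cases}\tag*{[8]}$$
where
$$(F,\Sigma)=\mathcal BZ+\mathcal N(Z),\quad \mathcal BZ=(v\bar T+U\theta,\ v\otimes U+U\otimes v),\quad \mathcal N(Z)=(v\theta,\ v\otimes v).$$
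We also write $\mathcal N(\cdot,\cdot)$ for the associated symmetric bilinear form.

For $\beta=0$ and a given source $\Phi=(F,\Sigma)$ on $\mathbb R\times\mathbb R^2$, let $\mathcal G\Phi$ be the bounded solution of [8]. With $G_t$ the heat kernel and $P$ the Leray projector, it is given by the causal convolutions
$$\theta=-(e^{-t}\nabla G_t)*F,\qquad v=K*F-(e^{-t}P\operatorname{div}G_{\sigma t})*\Sigma,$$
$$K(t)=-\sigma e^{-t}\int_0^tP(e_2\operatorname{div})G_{t'+\sigma(t-t')}\,dt'.$$
The three kernels are odd in $x$. The standard heat and Oseen estimates give the bound
$$Ce^{-t/2}(|x|+\sqrt t)^{-3}\tag*{[9]}$$
for $K/t$ and for the other two kernels. A space derivative costs a factor $(|x|+\sqrt t)^{-1}$, and a time derivative costs $t^{-1}$.

From now on we use the norms
$$\|Z\|=\sup|v|+\sup_{t,x}\|\theta(t)\|_{L^1(B_1(x))},\qquad \|\Phi\|=\sup_{t,x}|F(t)|(B_1(x))+\sup|\Sigma|,$$
where $F$ may be a measure. By [9], $\mathcal G$ is bounded in these norms. It remains bounded with the weights $(1+|x|)^3$, $(1+|x|)^{-1/2}$ or $e^{-|t|/4}$. Also $\|\mathcal N(Z,Z')\|\le C\|Z\|\|Z'\|$.

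For a scalar signal $W(t)$, abbreviate the source $(We_2\delta_x,0)$ to $W\delta_x$. Fix distinct points $p_i$, and let $d$ be large. If all $|W_i|\le q$, with $q=q(\sigma)$ small, contraction gives a unique small solution of
$$Z=\mathcal G\Big(\sum_iW_i\delta_{dp_i}+\mathcal N(Z)\Big).\tag*{[10]}$$
Put $\mathcal V_i[W](t)=v_2(t,dp_i)$, and define
$$\varphi(t)=te^{-t}1_{t>0},\qquad \kappa(x)=\frac\sigma\pi\operatorname{Im}(x_1+ix_2)^{-3}.$$

**Lemma 1.** *There are time-invariant operators with exponentially fading memory,*
$$\mathcal J[W]=\varphi*W+\mathcal J_2(W,W)+O(\|W\|_\infty^3),$$
$$\mathcal C[W]V=V+\mathcal C_2(W,V)+O(\|W\|_\infty^2\|V\|_\infty),$$
*with $\mathcal J_2,\mathcal C_2$ bilinear, such that, uniformly in $t$ and $W$ as $d\to\infty$,*
$$d^3\mathcal V_i[W]=\mathcal C[W_i]\sum_{j\ne i}\kappa(p_i-p_j)\mathcal J[W_j]+o(1).\tag*{[11]}$$
*Moreover, $Q_0:=\mathcal J_2(1,1)+\mathcal C_2(1,1)\ne0$.*

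*Proof.* Consider first one source at the origin. Its solution is $O((1+|x|)^{-3})$ in the local norms, so $\mathcal N(Z)=O((1+|x|)^{-6})$. By uniqueness it is invariant under reflection in $x_1$ and under $Z(x)\mapsto-Z(-x)$. Therefore $v(t,0)=0$ and $\int v_1\theta=\int v_1v_2=0$.

Dominated convergence in [9] shows that its far field is $(\mathbf k(x)\mathcal J[W],0)+o(|x|^{-3})$, where
$$\mathbf k=-\sigma P(e_2\partial_2\delta_0),\qquad \mathbf k_2=\kappa,$$
$$\mathcal J[W]=\varphi*\Big(W+\int v_2\theta\Big)+\sigma^{-1}(e^{-t}1_{t>0})*\int(v_2^2-v_1^2).$$

For several sources write $Z=\sum Z_j+Z'$, where $Z_j$ are the one-source solutions. The cross products are $O(d^{-3})$, and hence so is $Z'$. Centre the coordinates at $dp_i$ and use the weight $(1+|x|)^{-1/2}$. The contraction estimate shows that $d^3Z'$ converges to the solution of
$$Z^\sharp=2\mathcal G\mathcal N\big(Z_i,Z^\sharp+(V,0)\big),\qquad V=\sum_{j\ne i}\mathbf k(p_i-p_j)\mathcal J[W_j].$$
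By reflection in $x_1$, the component $V_1$ does not contribute to $v_2^\sharp(t,0)$. Setting $\mathcal C[W_i]V_2=V_2+v_2^\sharp(t,0)$ proves [11]. The expansions follow by iteration.

To compute $Q_0$, put $g=(1+|\xi|^2)^{-1}$ and $b=\sigma(1+\sigma|\xi|^2)^{-1}$. The linear response to $W=1$ is
$$\hat\theta=-i\xi_2g,\qquad \hat v=b\hat\theta\,(-\xi_1\xi_2,\xi_1^2)/|\xi|^2.$$
Interchanging $\xi_1$ and $\xi_2$ gives $\int v_1^2=\int v_2^2$. With $d\mathfrak m=(2\pi)^{-2}\xi_1^2\xi_2^2|\xi|^{-2}d\xi$, it follows that $\mathcal J_2(1,1)=\int g^2b\,d\mathfrak m$.

For $\mathcal C_2(1,1)$ the sources are $\operatorname{div}F=\partial_2\theta$ and $\operatorname{div}\Sigma=\partial_2v$. They give $\mathcal C_2(1,1)=-\int(g^2b+\sigma^{-1}gb^2)\,d\mathfrak m$. Thus
$$Q_0=-\sigma^{-1}\int gb^2\,d\mathfrak m<0.\qquad\square$$

Next we produce the point sources by steady heating. For a small radius $\rho$, put $L=|\log\rho|$. For sources supported in $B_\rho$, and for fields on $B_\rho$, set
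$$|\Phi|=\rho\big(\sup_t|F(t)|(B_\rho)+\sup|\Sigma|\big),\qquad \|\Phi\|_*=\sup_t\Big|\int F\Big|+L|\Phi|,$$
$$|Z|=\sup|v|+\sup_t\|\theta\|_{L^1(B_\rho)},\qquad [Z]=\|v\|_{C^{3/4,3/8}_{x,t}}+\rho^{-1}\sup_t\|\theta\|_{L^1(B_\rho)}.$$
Integration of [9] gives, with constants independent of $\rho$,
$$|\mathcal G\Phi|\le CL|\Phi|,\qquad \|\mathcal G\Phi\|\le C\|\Phi\|_*,\qquad [\mathcal G\Phi']\le C\|\Phi'\|.\tag*{[12]}$$
Here $\Phi$ is supported in $B_\rho$ and $\Phi'$ is arbitrary. The first estimate uses $K(t,0)=0$. For the second, subtract $(\int F)\delta_0$ from $F$. The logarithms come from
$$\int_0^\infty e^{-t/2}\min(t^{-1/2},\rho/t)\,dt\le C\rho L.$$
On balls at distance $r\ge1$ from the source, both the local norm and $[\mathcal G\Phi]$ are at most $Cr^{-3}\|\Phi\|_*$.

**Lemma 2.** *For every $m\ne0$ and $\eta>0$ there are $\rho<1$ and a solution of [6] supported in $B_\rho$ with the following property. For every field $A=(v^A,\theta^A)$ with $[A]<\infty$, the equation $\Phi=\mathcal B(A+\mathcal G\Phi)$ has a unique solution $\mathcal RA$, and*
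$$\|\mathcal RA-mv_2^A(t,0)\delta_0\|_*\le\eta[A].\tag*{[13]}$$

*Proof.* Take $\chi\in C_0^\infty(B_1)$, even in $y_1$, and put $\nabla^\perp=(-\partial_2,\partial_1)$. Define
$$f=-\nabla^\perp\partial_1\chi,\quad U_0=-\Delta f,\quad \omega_0=\operatorname{curl}U_0,\quad T_1=-\Delta^3\chi,\quad T_3=\sigma^{-1}\Delta^2\chi.$$
The function $U_0\cdot\nabla\omega_0$ is odd in $y_1$. Hence $\sigma\partial_1T_2=U_0\cdot\nabla\omega_0$ has a solution supported in $B_1$. It satisfies $\sigma\int T_2=\int U_{0,1}\omega_0=0$. Taking the curl verifies [6] for
$$U=\gamma\rho^{-1}U_0(x/\rho),\qquad \bar T=\rho^{-3}(\gamma T_1+\gamma^2T_2+\gamma\rho^2T_3)(x/\rho).$$
We shall take $|\gamma|\asymp\rho^{1/3}$. Since $|\mathcal BZ|\le C|\gamma||Z|$, a Neumann series and [12] define $\mathcal R$, with $|\mathcal RA|\le C|\gamma||A|$. In particular $L|\mathcal RA|=o(1)[A]$, so it remains to compute $\int F$.

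Normalize $[A]=1$, and let $V$ be $v^A(t,0)$ mollified at time scale $\rho^2$. With $D_t=\rho^2(\partial_t+1)$ we have
$$|A-(V,0)|+|D_tV|\le C\rho^{3/4}.$$
Replacing $A$ by $(V,0)$ changes $\int F$ by $O(\gamma\rho^{-1/4})=o(1)$. Make this replacement and put $Z=A+\mathcal G\mathcal RA$. Time invariance gives $|D_tZ|\le C\rho^{3/4}$.

In the variables $y=x/\rho$, $\vartheta=\rho^2\theta$, $\tilde F=\rho^3F$, the equations are
$$\begin{aligned}D_t\vartheta-\Delta\vartheta&=-\operatorname{div}\tilde F,\qquad \tilde F=\gamma(vT_1+U_0\vartheta)+\gamma^2vT_2+\gamma\rho^2vT_3,\\ D_t(v-V)-\sigma\Delta v+\nabla p&=\sigma\vartheta e_2-\gamma\operatorname{div}(v\otimes U_0+U_0\otimes v).\end{aligned}\tag*{[14]}$$
Their first-order static solution is compactly supported:
$$Z^1=(v^1,\vartheta^1)=\big(-(1+\sigma^{-1})V\cdot\nabla f,\ -V\cdot\nabla\Delta^2\chi\big).$$
The residual $D_tZ^1$ is in divergence form, with a flux of size $O(\rho^{3/4})$. Therefore [12] gives
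$$|Z-(V,0)-\gamma Z^1|\le C\gamma^2L^2.\tag*{[15]}$$

For a unit vector $e$, put $f_e=f\cdot e$ and $w_e=\nabla^\perp(e\cdot\nabla^\perp)\Delta\chi$. Then $-\Delta w_e=P(T_1e)$ and $(w_e)_2=U_0\cdot e=-\Delta f_e$. Test the first equation of [14] with $f_e$ and the second with $w_e$. Using $\int T_1=0$, we find
$$\int\tilde F\cdot e=\gamma^2\ell_e(Z)+2\gamma^3\int T_2\,v\cdot\nabla f_e+O(\gamma\rho^{3/4}),$$
$$\ell_e(Z)=2\int\nabla f_e\cdot(vT_1+U_0\vartheta)+\sigma^{-1}\int(v\otimes U_0+U_0\otimes v):\nabla w_e+\int T_2\,v\cdot e.$$
Now $\ell_e(V,0)=0$. Indeed $\int T_2=0$, and each remaining term pairs a derivative of $\chi$ of even order with one of odd order. Inserting [15], we obtain
$$\int F\,dx=\gamma^3\rho^{-1}\alpha V+O\big(\gamma^4L^2\rho^{-1}+\gamma\rho^{-1/4}\big),\tag*{[16]}$$
where the matrix $\alpha$ is defined by
$$\begin{aligned}e\cdot\alpha V={}&2\int\nabla f_e\cdot(v^1T_1+U_0\vartheta^1)+\sigma^{-1}\int(v^1\otimes U_0+U_0\otimes v^1):\nabla w_e\\&+(1-\sigma^{-1})\sigma^{-1}\int(U_0\cdot\nabla\omega_0)\,V\cdot\nabla(e\cdot\nabla^\perp\chi).\end{aligned}$$
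By reflection in $y_1$, the matrix $\alpha$ is diagonal.

The integrand is a cubic differential polynomial in $\chi$, homogeneous under dilations. We compute its mean for
$$\chi=\cos2y_2+\cos ky_1\cos y_2.$$
Here $f=(k\sin ky_1\sin y_2,\ k^2\cos ky_1\cos y_2)$, $U_0=(k^2+1)f$ and $U_0\cdot\nabla\omega_0=0$. Only terms containing the first summand of $\chi$ exactly once have nonzero mean.

The stress term contributes nothing. For $e=V=e_2$, it does not contain that summand. For $e=V=e_1$, its tensor is a multiple of $\partial_1(f\otimes f)$.

The term with $v^1T_1$ contributes $32(1+\sigma^{-1})k^4$ to both diagonal entries. The term with $U_0\vartheta^1$ contributes $-16k^4(k^2+1)$ to the second entry only.

Multiply this $\chi$ by a slowly varying radial cutoff, and dilate its support into $B_1$. Taking $k$ large and then the cutoff wide gives $\alpha_{22}\ne0$, with $|\alpha_{11}/\alpha_{22}|$ as small as desired. Finally choose $\gamma^3\alpha_{22}=m\rho$ and let $\rho\to0$. The errors in [16] vanish, and [13] follows. $\square$

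Fix points $dp_i$ and strengths $m_i\ne0$. A *group* consists of the corresponding scatterers from Lemma 2. Place $J$ translates of the group, spaced by a large fixed distance $D_0$, in the middle part $1/4<x_2/\sqrt\mu<3/4$ of the rescaled cell. Keep them at distance at least $D_0$ from the sides. We can take $J\ge c\mu$. Index the scatterers by $\iota=(j,i)$, with centres $x_\iota$, and let $(U,\bar T)$ be their sum.

**Lemma 3.** *Given $\eta_1>0$, the scatterers and $D_0$ can be chosen so that the following holds for large $R$ and $R^{1/2}\log R\le\mu\le R$. On the set of signals $|W_\iota|\le q$ there are operators $E_\iota[W]$, with $|E_\iota|\le\eta_1$, such that every solution of*
$$W_{j,i}=m_i\mathcal V_i[W_j]+E_{j,i}[W]\tag*{[17]}$$
*yields a solution of [8] for all real $t$. This solution is bounded independently of $R$, and*
$$\Big|\int_{B_\rho(x_\iota)}(v_2\bar T+U_2\theta)\,dx-W_\iota(t)\Big|\le\eta_1.\tag*{[18]}$$
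*The operators $\mathcal J$, $\mathcal V_i$ and $E_\iota$ carry weak-$*$ convergence of signals to locally uniform convergence.*

*Proof.* Extend fields across the sides by $(v_1,v_2,\theta)\mapsto(-v_1,v_2,\theta)$, and across the plates by $(v_1,v_2,\theta)\mapsto(v_1,-v_2,-\theta)$. This imposes the boundary conditions. Sums of sources below include their images.

Let $\mathcal G_0v$ be the response to the heat source $\beta v_2$. On the resulting torus, $PG_t$ has $L^\infty$ operator norm at most $C\log(2+\mu/t)$. To see this, write its nonlocal part as an integral of $\nabla^2G_{t'}$ over $t'>t$, and use the spectral gap $c/\mu$. Hence
$$\|\mathcal G_0v\|+[\mathcal G_0v]\le C\beta\log\mu\,\sup|v|,\qquad \beta\log\mu\le1/\log R.$$

For given $W$, solve the system
$$\begin{aligned}Z&=\mathcal G\Big(\sum_\iota(W_\iota\delta_{x_\iota}+\Psi_\iota)+\mathcal N(Z)\Big)+\mathcal G_0v,\\ \Psi_\iota&=\mathcal R_\iota A_\iota-m_iv_2^{A_\iota}(t,x_\iota)\delta_{x_\iota}.\end{aligned}\tag*{[19]}$$
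Here $A_\iota$ is the right side of the first equation with the single source $W_\iota\delta_{x_\iota}+\Psi_\iota$ omitted.

The bound $r^{-3}$ is summable over a planar lattice. Thus [12] and [13] make [19] a contraction in the norm $\|Z\|+C\sup_\iota\|\Psi_\iota\|_*$, uniformly in $J$. The solution satisfies $\|Z\|\le Cq$ and $\|\Psi_\iota\|_*\le C\eta q$.

Compare it with [10] for group $j$ alone, using the weight $(1+|x|)^{-1/2}$ centred at that group. The other groups and the images contribute $O(D_0^{-1/2})$. Therefore
$$E_\iota:=m_i\big(v_2^{A_\iota}(t,x_\iota)-\mathcal V_i[W_j]\big)=O(\eta+D_0^{-1/2}+\beta\log\mu),$$
with a constant depending only on the fixed points and strengths. Choose $\eta$, $D_0$ and $R$ accordingly.

If [17] holds, then $W_\iota\delta_{x_\iota}+\Psi_\iota=\mathcal R_\iota A_\iota=\mathcal B_\iota Z$. This gives [8] and [18]. Since $v,U,\bar T$ are bounded, heat smoothing improves the local bound on $\theta$ successively from $L^1$ to $L^{3/2}$, $L^4$ and $L^\infty$.

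Finally, for fixed scatterers, [9] makes the velocities locally equicontinuous and the temperatures relatively compact in $L^1_{\rm loc}$. We may therefore pass to the limit in [10] and [19] along weak-$*$ convergent signals. Uniqueness gives the stated continuity. $\square$

We now choose the dynamics of one group. By a *horseshoe* we mean a hyperbolic invariant set of a flow that is a suspension of the full shift on two symbols. Write $y\circ y=(y_1^2,\dots,y_n^2)$.

**Lemma 4.** *There are an invertible diagonal matrix $\mathsf W=\operatorname{diag}(w_i)$ and a matrix $\mathsf N$, with $\mathsf W\mathsf N$ symmetric, such that*
$$y'=\mathbf f(y):=\mathsf Ny+y\circ y\tag*{[20]}$$
*has a horseshoe obtained by perturbation from the Lorenz system.*

*Proof.* At the parameters $(10,28,8/3)$, the Lorenz system has a geometric Lorenz attractor [T02], and hence a horseshoe. With $w=z-x^2/20$ it reads
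$$x''+11x'=270x-10xw-x^3/2,\qquad w'=-\tfrac83w+\tfrac{13}{15}x^2.$$
Consider $\mathsf gX'=\nabla H(X)$ in $\mathbb R^4$, where
$$X^T\mathsf gX=11X_1^2+2X_1X_2-\tfrac{75}{13}X_3^2-\delta X_4^2,$$
$$H=135X_1^2+\tfrac12X_2^2+\tfrac{100}{13}X_3^2+\tfrac12X_4^2-5X_1^2X_3-\tfrac12X_1^2X_4.$$
As $\delta\downarrow0$, the variable $X_4$ relaxes rapidly to $X_1^2/2$, and $(X_1,X_2,X_3)=(x,x',w)$ obeys the Lorenz equations. A normally attracting slow manifold persists, with a $C^1$-close vector field on compact sets [F79]. So the horseshoe persists for a fixed small $\delta$.

As $l$ ranges over the linear forms, the pairs $(l^2,l^3)$ span all pairs of quadratic and cubic forms. Choose forms $l_i$ and numbers $w_i\ne0$ such that $\sum w_il_i^2=X^T\mathsf gX$ and $\frac13\sum w_il_i^3$ is the cubic part of $H$. Put
$$\mathsf EX=(l_i(X))_i,\qquad \mathsf P=\mathsf E\mathsf g^{-1}\mathsf E^T\mathsf W,$$
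$$\mathsf N=\mathsf E\mathsf g^{-1}H''(0)\mathsf g^{-1}\mathsf E^T\mathsf W-\lambda(I-\mathsf P).$$
Then $\mathsf P$ projects onto $\mathsf E\mathbb R^4$, the matrix $\mathsf W\mathsf N$ is symmetric, and
$$\mathsf P\mathbf f(\mathsf EX)=\mathsf E\mathsf g^{-1}\nabla H(X).$$
A second application of [F79], with $\lambda$ large, proves the lemma. $\square$

Take distinct points $a_1,\dots,a_n$ on the horizontal axis, so that $\kappa(a_i-a_{i'})=0$ for $i\ne i'$. As $b$ varies, the matrices $(\kappa(b-a_i)\kappa(b-a_{i'}))_{i,i'}$ span all symmetric matrices.

Indeed, suppose a symmetric matrix $(\gamma_{ii'})$ annihilates them. The leading singularity at $a_i$ gives $\gamma_{ii}=0$. Then $\kappa(b-a_i)$ times the harmonic function $\sum_{i'\ne i}\gamma_{ii'}\kappa(b-a_{i'})$ is analytic near $a_i$. If that harmonic function had a leading term of degree $k$, the product would have a leading term of degree $k-3$ containing the angular harmonic $k+3$. This is impossible for an analytic function. Hence the harmonic function vanishes, and so do all $\gamma_{ii'}$.

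For a small $\varepsilon>0$, we can therefore choose finitely many points $b_l$ and numbers $c_l\ne0$ with
$$-w_i^{-1}\sum_lc_l\,\kappa(b_l-a_i)\kappa(b_l-a_{i'})=(I+\varepsilon\mathsf N)_{ii'}.\tag*{[21]}$$
Our group has strengths $d^3M/w_i$ at the points $da_i$, and strengths $d^3c_l/M$ at the points $db_l$. The parameters are fixed in this order: $\varepsilon$, a tolerance $r_0$, then $M$, $d$ and $\eta_1$. None depends on $R$.

Suppress the group index. Let $W=(W_i)$ denote the signals at the points $da_i$, and suppose $|W|\le C\varepsilon$. Write the signals at the points $db_l$ as
$$M^{-1}\Big(c_l\sum_i\kappa(b_l-a_i)\mathcal J[W_i]+r_l\Big),\qquad |r_l|\le r_0.$$
By [11], their equations [17] take the form $r_l=\tilde r_l$, where $\tilde r_l$ depends continuously on all the signals and
$$|\tilde r_l|\le C_\varepsilon M^{-1}+o_{d\to\infty}(1)+M\eta_1\le r_0.$$
By [11], [21] and the oddness of $\kappa$, the right side of [17] at $da_i$ is
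$$\mathcal C[W_i]\Big(\varphi*\sum_{i'}(I+\varepsilon\mathsf N)_{ii'}\mathcal J[W_{i'}]\Big)$$
up to an error that our choices make smaller than $\varepsilon^3$. These equations thus become
$$W-\varphi*\varphi*W=\mathcal E,\tag*{[22]}$$
$$\mathcal E=\varepsilon\mathsf N\,\varphi*\varphi*W+\mathcal C_2(W,\varphi*\varphi*W)+\varphi*\mathcal J_2(W,W)+O(\varepsilon^3).$$
The bilinear terms act componentwise, and the remainder contains the interaction between groups.

The Laplace transform of $\varphi$ is $(1+\lambda)^{-2}$. The rational function
$$\frac1{1-(1+\lambda)^{-4}}-\frac1{4\lambda}$$
is bounded at infinity and has poles only at $-2$ and $-1\pm i$. It is therefore the transform of a finite measure $\Pi$ on $[0,\infty)$. Hence [22] holds whenever
$$W=Y+z,\qquad 4Y'=\mathcal E,\qquad z=\Pi*\mathcal E.$$

Take $Y(t)=\varepsilon Q_0^{-1}y(\varepsilon t/4)$, with $y$ bounded and Lipschitz, and take $|z|\le\varepsilon^{3/2}$. Fading memory and $\int\varphi=1$ give
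$$\mathcal E=\varepsilon^2Q_0^{-1}\mathbf f(y)+O(\varepsilon^{5/2}).$$
So the equation $4Y'=\mathcal E$ becomes
$$y'(\tau)=\mathbf f(y(\tau))+g(\tau),\qquad |g|\le C\varepsilon^{1/2},\tag*{[23]}$$
where $g$ depends on all the signals. Also $|\Pi*\mathcal E|\le C\varepsilon^2$.

We solve these equations for all groups at once. In each group, prescribe an arbitrary orbit $y^0(s)$ of the horseshoe. For $\zeta\in L^\infty(\mathbb R;\mathbb R^n)$, hyperbolicity provides $\xi$ in the sum of the stable and unstable bundles, and a scalar $\nu$, such that
$$\xi'=D\mathbf f(y^0)\xi+\nu\,\mathbf f(y^0)+\zeta,\qquad \|\xi\|_\infty+\|\nu\|_\infty\le C\|\zeta\|_\infty.$$
Here $\nu$ cancels the flow component of $\zeta$, and $\xi$ is obtained from the exponential Green kernels. Define
$$\tau(s)=\int_0^s(1+\nu),\qquad y(\tau(s))=y^0(s)+\xi(s).$$
Then [23] is equivalent to
$$\zeta=(1+\nu)\big(\mathbf f(y^0+\xi)-\mathbf f(y^0)+g(\tau(s))\big)-D\mathbf f(y^0)\xi.\tag*{[24]}$$
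For $\|\zeta\|_\infty\le\varepsilon^{1/4}$, the right side is $O(\varepsilon^{1/2})$.

Send $(\zeta,z,r)$, for all groups, to the right side of [24], $\Pi*\mathcal E$ and $\tilde r$, respectively. This maps the product of the $L^\infty$ balls of radii $\varepsilon^{1/4}$, $\varepsilon^{3/2}$ and $r_0$ into itself. That product is convex, compact and metrizable in the weak-$*$ topology.

The map is continuous. Under weak-$*$ convergence, $\xi$ and $\tau$ converge locally uniformly, $\nu$ converges weak-$*$, and $\mathcal E$ and $\tilde r$ converge locally uniformly by Lemma 3. The Schauder–Tychonoff theorem gives a fixed point.

Thus every choice of $J$ horseshoe orbits yields a bounded complete solution of [8], and hence a trajectory in $\mathcal A$. By [18], with $\eta_1\le\varepsilon^3$, continuous linear observables of this trajectory recover each $y^0$ to accuracy $O(\varepsilon^{1/4})$. The recovery holds up to a time change of slope close to one.

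Start all the orbits on the section of the horseshoe. By expansivity, two orbits whose first $k$ symbols differ must separate by a fixed distance within time $C(k+1)$, under any such time change. For our fixed small $\varepsilon$, we obtain $2^{kJ}$ trajectories that are separated within rescaled time $C(k+1)/\varepsilon$. The separation does not depend on $k$. Let $\mathcal K\subset\mathcal A$ be the closure of all the constructed trajectories. In the original time,
$$h(\mathcal K)\ge c\mu J\ge c\mu^2.$$

On $\mathcal K$ the rescaled fields $U+v$ and $\bar T+\theta$ are bounded independently of $R$. The energy estimate for differences, with the transport terms integrated by parts, gives an $L^2$ Lipschitz constant $e^{C\mu t}$ in the original time, after a fixed weighting of the two components. Entropy is at most box dimension times the logarithm of the Lipschitz constant [KH95, Theorem 3.2.9]. Therefore
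$$\dim\mathcal K\ge\frac{h(\mathcal K)}{C\mu}\ge c\mu.$$

It remains to check admissibility. The scatterers are fixed and have disjoint supports. In the original variables, [7] therefore gives $|T^*-(1-x_2)|\le C\mu^{3/2}/R$, and the difference is supported in $1/4\le x_2\le3/4$. For $\mu\le cR^{2/3}$ it is at most $1/4$, so $0\le T^*\le1$. This proves (b), and the choice $\mu=cR^{2/3}$ completes the proof of the theorem. $\square$
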